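\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\bfw{{\mathbf W}}
\newcommand\bfv{{\mathbf v}}
\newcommand\bfe{{\mathbf E}}
\newcommand\bfs{{\mathbf S}}
\newcommand\bfm{{\mathsf m}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\cC{{\mathcal C}}
\newcommand\bmu{{\boldsymbol\mu}}
\DeclareMathOperator{\Tr}{Trace}

\begin{document}
\title{The splitting of the Verlinde bundles via a nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oprea's decomposition of the Verlinde bundles into simple semihomogeneous bundles. The traces of torsion points on generalized theta functions are computed on a nodal curve, where tensoring only rescales the gluing at the node.
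\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Verlinde bundles}
Fix a smooth complex projective curve $X$ of genus $g\geq 1$, with Jacobian $A$, and a theta characteristic $\kappa$. Write $U_X(n,0)$ for the moduli space of semistable bundles of rank $n$ and degree $0$. The condition $h^0(E\otimes\kappa)\neq 0$ defines the theta bundle $\Theta$ on $U_X(n,0)$. For $n=1$, this is a symmetric principal polarization of $A$. We denote by $\cL$ the restriction of $\Theta$ to the locus $SU_X(n)$ of trivial determinant. Popa's Verlinde bundles \cite{Po} are the vector bundles
$$\bfe_{n,\ell}={\det}_{\star}\Theta^{\ell},\qquad \det:U_X(n,0)\to A.$$

Oprea found their indecomposable summands, first in genus $1$ \cite{O1} and then in general \cite{O2}. Our purpose is to give a simpler proof of his result.

\subsection{The semihomogeneous summands}
For coprime positive integers $r,k$, there is a distinguished simple semihomogeneous bundle $\bfw_{r,k}$ on $A$, of rank $r^g$ and slope $\frac kr\Theta$. Its definition is recalled in Section \ref{semi}. Given a line bundle $\xi$ of degree $0$ on $A$, set
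$$\bfw_{r,k,\xi}=\bfw_{r,k}\otimes\tilde\xi,\qquad\text{where }\tilde\xi^{\,r}=\xi.$$

\subsection{The splitting theorem}
\subsubsection{}
The multiplicities involve the positive numbers
$$\bfv_g(n,\ell)=(n+\ell)^{n(g-1)}\sum_{\substack{S\subset\{1,\ldots,n+\ell\}\\|S|=n}}\ \prod_{s\neq t\in S}\left|2\sin\frac{s-t}{n+\ell}\pi\right|^{1-g}.$$
They also involve the symbol $\left\{\frac md\right\}_g$, which is multiplicative in $d$, equals $1$ for $d=1$, and is given on prime powers by
$$\left\{\frac{m}{p^a}\right\}_g=\begin{cases}1-p^{-2g}&\text{if }p^a\mid m,\\ -p^{-2g}&\text{if }p^{a-1}\mid m\text{ and }p^a\nmid m,\\ 0&\text{otherwise.}\end{cases}$$

\subsubsection{}
The result to be proved is \cite[Theorem 1]{O2}.

\begin{theorem}[Oprea]\label{main}
Suppose that $\gcd(r,k)=1$ and that $h$ is odd. Then
$$\bfe_{hr,hk}\cong\bigoplus_{\xi}\bfw_{r,k,\xi}^{\oplus\bfm_\xi},$$
where $\xi$ runs over the $h$-torsion line bundles on $A$. If $\xi$ has order $\omega$, then
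\begin{equation}\label{mult}
\bfm_\xi=\sum_{\delta\mid h}\frac{1}{(r+k)^g\delta^{2g}}\left\{\frac{h/\omega}{h/\delta}\right\}_g\bfv_{\frac h\delta(g-1)+1}(r\delta,k\delta).
\end{equation}
\end{theorem}

\subsection{Traces of torsion points}
\subsubsection{}
An $n$-torsion point $\alpha\in A[n]$ acts on $SU_X(n)$ by $E\mapsto E\otimes\alpha$. By a {\it lift} of $\alpha$ we mean an isomorphism $\alpha^\star\cL^\ell\cong\cL^\ell$, or the operator which it induces on sections. Lifts are unique up to scalars.

\begin{theorem}\label{trace}
Let $\alpha\in A$ have order $d$, where $d$ divides $n$ and $\ell$. Let $T$ be a lift of $\alpha$ to $H^0(SU_X(n),\cL^\ell)$ with $T^d=1$. Then
$$\Tr T=\epsilon\cdot\frac{n^g}{(n+\ell)^g}\,\bfv_{d(g-1)+1}\left(\frac nd,\frac \ell d\right),\qquad\text{with }\epsilon^d=1.$$
In particular, if $d$ is odd and the trace is real, then $\epsilon=1$.
\end{theorem}

The last assertion frees us from keeping track of linearizations, because the traces we need are real by Serre duality. Oprea's normalized trace formula \cite[Theorem 2]{O2} follows in the same way; see Remark \ref{normalized}.

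\subsubsection{}
In \cite{O2}, the traces are computed by extending a method of Beauville \cite{B2}. One passes to a smooth moduli space through a Hecke correspondence and applies the Lefschetz--Riemann--Roch formula. This requires the geometry of the fixed locus, its Todd class, the eigenbundles of its normal bundle, and an integral over a Prym variety.

We replace these steps by one observation. The pair $(X,\alpha)$ deforms to a nodal curve on which $\alpha$ is the trivial bundle of the normalization, glued by a root of unity $\zeta$. Tensoring by $\alpha$ then multiplies the gluing map of a bundle by $\zeta$. A theta function which is homogeneous of degree $m$ in the gluing map is therefore an eigenvector, with eigenvalue $\zeta^m$.

Like \cite{O2}, we take the Verlinde formula as known. We use it with two marked points, and we also use that theta functions form a vector bundle in families of stable curves. These standard results are stated in Subsection \ref{inputs}. None of them involves torsion points.

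\subsubsection{}
Several of the ideas have appeared before. Iyer \cite{I} proposed finding the multiplicities by degeneration and factorization, but did not carry out the computation. Our eigenspace decomposition has a counterpart in topological quantum field theory, due to Blanchet, Habegger, Masbaum and Vogel \cite{BHMV} in rank $2$ and to Blanchet \cite{Bl} in higher rank. Andersen and Masbaum \cite{AM} matched the topological and geometric actions in rank $2$. The description of factorization by matrix coefficients of the gluing map can be found in Belkale and Gibney \cite[Section 6]{BG}, and Hong \cite{H} used degeneration to compute traces of diagram automorphisms. Sums over the weights fixed by a central element, as in \eqref{fixed} below, occur in the conjectures of Fuchs and Schweigert \cite{FS} and in their symplectic versions \cite{AMW,Me}. Finally, we follow \cite{Po,O2} in pulling back the Verlinde bundles by an isogeny, and \cite{O1,O2} in recovering the multiplicities from traces.

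\subsection{Outline}
Section \ref{semi} contains a splitting criterion for bundles on $A$. In Section \ref{split} we deduce Theorem \ref{main} from Theorem \ref{trace}, which is then proved in Section \ref{calc}.

\section{Preliminaries on semihomogeneous bundles}\label{semi}

\subsection{The bundles $\bfw_{r,k}$}
We use the definition in \cite{O2} which applies to all parities of $r$ and $k$. The theta group of $\Theta^r$ is a nondegenerate central extension of $A[r]$ by $\mathbb C^\star$. As $\gcd(r,k)=1$, it has a unique irreducible representation $\bfs$ of central weight $-k$, and $\dim\bfs=r^g$ \cite[\S 1]{Mum}. The center acts trivially on $\Theta^{rk}\otimes\bfs$. This bundle therefore descends along $r:A\to A$, and $\bfw_{r,k}$ is its descent:
$$r^\star\bfw_{r,k}=\Theta^{rk}\otimes\bfs.$$

By Schur's lemma, $\bfw_{r,k}$ is simple. Tensoring it by an $r$-torsion line bundle amounts to twisting $\bfs$ by a character of $A[r]$, which changes nothing by uniqueness. Hence $\bfw_\xi:=\bfw_{r,k,\xi}$ does not depend on the root $\tilde\xi$. Since $r_\star\cO_A$ is the sum of all $r$-torsion line bundles, we have
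\begin{equation}\label{pushpull}
r^\star\bfw_\xi\cong(\Theta^{rk}\otimes\xi)^{\oplus r^g},\qquad r_\star r^\star\bfw_\xi\cong\bfw_\xi^{\oplus r^{2g}}.
\end{equation}

\subsection{A splitting criterion}
Sums of the bundles $\bfw_\xi$ can be recognized from their pullbacks.

\begin{lemma}\label{criterion}
Let $F$ be a vector bundle on $A$ such that $r^\star F\cong\bigoplus_\xi(\Theta^{rk}\otimes\xi)^{\oplus n_\xi}$, for distinct line bundles $\xi$ of degree $0$. Then
$$F\cong\bigoplus_\xi\bfw_\xi^{\oplus n_\xi/r^g}.$$
\end{lemma}

\begin{proof}
The bundle $F$ is a direct summand of $r_\star r^\star F$. By \eqref{pushpull}, the latter is a direct summand of a sum of bundles $\bfw_\xi$. These are indecomposable, so the Krull--Schmidt theorem \cite{A} shows that $F$ is itself such a sum. Pulling back by $r$ gives the multiplicities.
\end{proof}

\begin{remark}
For $r,k$ odd, $\bfw_{r,k}$ is also characterized in \cite{O2} as the simple symmetric semihomogeneous bundle of rank $r^g$ and determinant $\Theta^{r^{g-1}k}$. Let us check that the two descriptions agree. Lemma \ref{criterion}, applied to the translates of $\bfw_{r,k}$ and to $(-1)^\star\bfw_{r,k}$, gives semihomogeneity and symmetry. The line bundle $\det\bfw_{r,k}\otimes\Theta^{-r^{g-1}k}$ is symmetric and killed by $r^\star$, hence trivial. Any other simple semihomogeneous bundle of this slope is a twist of $\bfw_{r,k}$ by a degree $0$ line bundle \cite[Theorem 7.11]{Muk}, so it is some $\bfw_\xi$. Symmetry forces $\xi^2=\cO$, and the determinant forces $\xi$ to have odd order. Thus $\xi=\cO$.
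\end{remark}

\section{The splitting theorem}\label{split}

Here we prove Theorem \ref{main}, granting Theorem \ref{trace}. Set
$$n=hr,\qquad \ell=hk,\qquad F=r^\star\bfe_{n,\ell}\otimes\Theta^{-rk},\qquad V=H^0(SU_X(n),\cL^\ell).$$

\subsection{Pulling back}
The tensor product map $q:SU_X(n)\times A\to U_X(n,0)$ is the base change of $n:A\to A$ along the determinant. It is classical that $q^\star\Theta\cong\cL\boxtimes\Theta^n$; see \cite{DT}. Let $p$ be the projection of $SU_X(n)\times A$ to $A$. Since $h^\star\Theta^{rk}\cong\Theta^{n\ell}$, we have
$$\mathcal Q:=q^\star\Theta^\ell\otimes p^\star h^\star\Theta^{-rk}\cong\cL^\ell\boxtimes\cO_A.$$
Flat base change gives
\begin{equation}\label{basechange}
h^\star F\cong p_\star\mathcal Q\cong V\otimes\cO_A.
\end{equation}

Let $\alpha\in A[h]$ act on $SU_X(n)\times A$ by $(E,L)\mapsto(E\otimes\alpha,L\otimes\alpha^{-1})$. The maps $q$ and $h\circ p$ are invariant. Thus $\mathcal Q$ is $A[h]$-linearized, and the first isomorphism in \eqref{basechange} is equivariant. As $A$ is complete and connected, the linearization of $\cL^\ell\boxtimes\cO_A$ is pulled back from $SU_X(n)$. Consequently $V$ is a representation of $A[h]$ on which each $\alpha$ acts by a lift, and $F$ is the descent of $V\otimes\cO_A$ along $h$.

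Descent along $h$ identifies the characters of $A[h]$ with the $h$-torsion line bundles on $A$. If the character $\xi$ occurs $n_\xi$ times in $V$, then $F\cong\bigoplus\xi^{\oplus n_\xi}$. By Lemma \ref{criterion}, we obtain $\bfe_{n,\ell}\cong\bigoplus\bfw_\xi^{\oplus\bfm_\xi}$, with
\begin{equation}\label{inversion}
\bfm_\xi=\frac{n_\xi}{r^g}=\frac{1}{r^gh^{2g}}\sum_{\alpha\in A[h]}\xi(\alpha)^{-1}\Tr(\alpha,V).
\end{equation}

\subsection{The multiplicities}
By Serre duality, the involution $E\mapsto E^\vee$ of $U_X(n,0)$ preserves $\Theta$. It covers $-1$ on $A$, so $(-1)^\star F\cong F$. Hence $n_\xi=n_{\xi^{-1}}$, and the character of $V$ is real. Since $h$ is odd, Theorem \ref{trace} gives
\begin{equation}\label{exact}
\Tr(\alpha,V)=\frac{r^g}{(r+k)^g}\,\bfv_{d(g-1)+1}\left(\frac{hr}{d},\frac{hk}{d}\right)
\end{equation}
for each $\alpha\in A[h]$ of order $d$.

Let $\xi$ have order $\omega$. For $e\mid h$, the sum of $\xi^{-1}$ over $A[e]=\frac he A[h]$ is $e^{2g}$ if $e$ divides $h/\omega$, and is zero otherwise. M\"obius inversion yields
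$$\sum_{\operatorname{ord}\alpha=d}\xi(\alpha)^{-1}=\sum_{e\mid\gcd(d,\,h/\omega)}\mu(d/e)\,e^{2g}=d^{2g}\left\{\frac{h/\omega}{d}\right\}_g.$$
The last equality holds because both sides are multiplicative in $d$ and agree on prime powers. Substituting this and \eqref{exact} into \eqref{inversion}, and writing $\delta=h/d$, we obtain \eqref{mult}.\qed

\begin{remark}\label{normalized}
In \cite[Theorem 2]{O2}, formula \eqref{exact} is stated for the lift $T$ which acts trivially on the fibers over the fixed points of $\alpha$. One fixed point suffices to determine this lift, and we may take the self-dual bundle
$$E_0=(\cO\oplus\alpha\oplus\cdots\oplus\alpha^{d-1})^{\oplus n/d}\in SU_X(n).$$
The scalar $T^d$ equals $1$, as one sees over $E_0$. Conjugating $T$ by a lift of $E\mapsto E^\vee$ gives a lift of $\alpha^{-1}$ acting trivially over $E_0$, which must be $T^{-1}$. So $\Tr T$ is real, and Theorem \ref{trace} gives \eqref{exact} for this lift too.
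\end{remark}

\section{The calculation of the traces}\label{calc}

We now prove Theorem \ref{trace}. It is trivial for $n=1$, so we assume $n\geq 2$. Throughout, $N=n+\ell$.

\subsection{Theta functions on the moduli stack}\label{inputs}
\subsubsection{}
Let $C$ be an integral projective curve which is smooth or has a single node. Let $\cM_C$ be the stack of rank $n$ vector bundles on $C$ with trivialized determinant; it is smooth and irreducible \cite{BF}. We write $\cE$ for the universal bundle, and set
$$\cL=\det R\Gamma(C,\cE)^{-1},\qquad V(C)=H^0(\cM_C,\cL^\ell).$$

Let $P$ be the set of partitions $\lambda$ with $\ell\geq\lambda_1\geq\cdots\geq\lambda_n=0$. For $\lambda\in P$, we denote by $E^\lambda$ the corresponding Schur functor of $E$, and by $\chi_\lambda$ the Schur polynomial in $n$ variables. Both are homogeneous of degree $|\lambda|$.

Let $\Sigma$ consist of the $n$-element subsets $Z\subset\mathbb C^\star$ whose elements have product $1$ and all have the same $N$-th power. Define
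$$c(Z)=\frac{nN^{n-1}}{\Delta(Z)},\qquad\Delta(Z)=\prod_{z\neq z'\in Z}|z-z'|,$$
where the product is over ordered pairs.

\subsubsection{}
We use three known results.

\begin{itemize}
\item[(i)] {\it Comparison with the moduli space} \cite[\S 8]{BL}. For $X$ smooth of genus $g\geq 1$, the line bundle $\cL$ on $SU_X(n)$ pulls back to $\cL$ on the semistable locus of $\cM_X$, whose complement has codimension at least $2$. This identifies $H^0(SU_X(n),\cL^\ell)$ with $V(X)$. (In genus $1$, the Harder--Narasimhan strata of unstable bundles have codimension at least $n$.)

\item[(ii)] {\it Local freeness} \cite{TUY}, \cite[Theorem 1.7]{BF}. Let $\cC\to B$ be a flat projective family of curves as above, of arithmetic genus $g\geq1$, over a smooth curve $B$, with a section in the smooth locus. The pushforward of $\cL^\ell$ from the relative moduli stack is a vector bundle on $B$, with fibers $V(C_b)$.

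\item[(iii)] {\it The Verlinde formula.} Let $Y$ be smooth of genus $\gamma\geq 0$, let $x\neq y$ be points of $Y$, and let $\lambda,\nu\in P$. Then
$$h^0\left(\cM_Y,\cL^\ell\otimes\cE_x^\lambda\otimes(\cE_y^\nu)^\vee\right)=\sum_{Z\in\Sigma}c(Z)^{\gamma-1}\chi_\lambda(Z)\overline{\chi_\nu(Z)}.$$
For $\gamma=0$, this dimension is $1$ if $\lambda=\nu$, and $0$ otherwise.
\end{itemize}

In (iii), the Borel--Weil theorem turns the sections into parabolic theta functions, which are conformal blocks by \cite{Pa,LS}. Their dimension is given in \cite[Corollary 9.8]{B1}. Our $\Sigma$ is the set of Weyl orbits in $T_\ell^{\rm reg}$, in the notation used there.

\subsubsection{}
Suppose that $C$ has arithmetic genus $g$. Smoothing $C$ if necessary, we see from (ii) and (iii) that
\begin{equation}\label{dim}
\dim V(C)=\sum_{Z\in\Sigma}c(Z)^{g-1}.
\end{equation}
In particular, multiplication by a regular function on $\cM_C$ has an eigenvector in $V(C)$. As $\cM_C$ is integral, every such function is constant.

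A line bundle $\alpha$ on $C$ with $\alpha^d\cong\cO$ acts on $\cM_C$ by tensoring. Lifts $T$ to $V(C)$ exist, as we check in Lemma \ref{constant}. Since functions are constant, $T$ is unique up to a scalar, and $T^d$ is a nonzero scalar. The number
$$\tau(C,\alpha)=\frac{(\Tr T)^d}{T^d}$$
therefore depends only on $(C,\alpha)$. By (i), a lift on $SU_X(n)$ extends to a lift on $\cM_X$ inducing the same operator. Theorem \ref{trace} is thus equivalent to
\begin{equation}\label{goal}
\tau(X,\alpha)=\mathsf t_d^{\,d},\qquad\text{where }\ \mathsf t_d=\frac{n^g}{N^g}\,\bfv_{d(g-1)+1}\left(\frac nd,\frac\ell d\right).
\end{equation}

\subsection{Deformation to a nodal curve}
\subsubsection{}
We first show that $\tau$ is a deformation invariant.

\begin{lemma}\label{constant}
Let $\cC\to B$ be as in {\rm (ii)}, and let $\alpha$ be a line bundle on $\cC$ which is $d$-torsion on each fiber. Then each $\alpha_b$ has a lift, and $\tau(C_b,\alpha_b)$ is locally constant in $b$.
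\end{lemma}

\begin{proof}
We may work \'etale locally on $B$. We may then assume that $\alpha^d$ is trivial and that $\alpha=\cO(\sum\pm\sigma_i)$, for sections $\sigma_i$ in the smooth locus. To arrange the latter, twist $\alpha$ by a large multiple of the given section, and take a section of the twist whose zeros on the fiber under consideration are simple and avoid the node.

For any divisor $D$ supported on the $\sigma_i$, we have the exact sequence
$$0\to\cE(D-\sigma_i)\to\cE(D)\to\cE(D)|_{\sigma_i}\to0.$$
Since $\det\cE$ is trivial, the determinant of the last term comes from $B$. Hence tensoring by $\alpha$ changes $\cL$ by a line bundle from $B$, which we may assume trivial. We obtain an automorphism of the vector bundle in (ii) which is a lift on each fiber. Thus $\tau(C_b,\alpha_b)$ is a regular function of $b$. It takes finitely many values, each being the $d$-th power of a sum of $\dim V(C_b)$ roots of unity of order dividing $d$.
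\end{proof}

\subsubsection{}
The moduli stack of smooth pointed curves of genus $g$ with a line bundle of order exactly $d$ is smooth and connected. Indeed, it is a finite \'etale cover of the moduli stack of pointed curves, and the monodromy group $Sp_{2g}(\mathbb Z)$ is transitive on the elements of order $d$ in $(\mathbb Z/d)^{2g}$. Any two of its points are joined by a chain of curves. By Lemma \ref{constant}, $\tau$ has the same value for all such smooth pairs.

Now let $C_0$ be obtained from a smooth curve $Y$ of genus $g-1$ by identifying two points $x$ and $y$. Fix a primitive $d$-th root of unity $\zeta$. Gluing the fibers of $\cO_Y$ at $x$ and $y$ by $\zeta$ gives a line bundle $\alpha_0$ of order $d$ on $C_0$. Choose a smoothing $\cC\to B$ of $C_0$ as in (ii). Multiplication by $d$ is \'etale on the smooth separated group scheme $\operatorname{Pic}^0_{\cC/B}$. After an \'etale base change, $\alpha_0$ therefore extends to a family of $d$-torsion line bundles. Their order is exactly $d$ near $C_0$, because triviality is a closed condition. Applying Lemma \ref{constant} again, we conclude that
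\begin{equation}\label{deform}
\tau(X,\alpha)=\tau(C_0,\alpha_0).
\end{equation}

\subsection{The computation on the nodal curve}
\subsubsection{The eigenspaces}
An object of $\cM_{C_0}$ is a pair $(E,\phi)$, where $E$ is an object of $\cM_Y$ and $\phi:E_x\to E_y$ is an isomorphism of determinant $1$. Writing $\pi:Y\to C_0$ for the normalization, the corresponding bundle $E_\phi$ fits in the exact sequence
$$0\to E_\phi\to\pi_\star E\to E_y\to 0.$$
As $\det E_y$ is trivialized, $\cL$ is pulled back from $\cM_Y$. Tensoring by $\alpha_0$ is the map $(E,\phi)\mapsto(E,\zeta\phi)$. It commutes with the projection to $\cM_Y$, so it has the lift
$$(Ts)(E,\phi)=s(E,\zeta\phi),\qquad T^d=1.$$

For $\lambda\in P$, set
$$V_\lambda=H^0\left(\cM_Y,\cL^\ell\otimes\cE_x^\lambda\otimes(\cE_y^\lambda)^\vee\right).$$
Contraction with $\phi^\lambda:E_x^\lambda\to E_y^\lambda$ defines a map
\begin{equation}\label{factor}
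\bigoplus_{\lambda\in P}V_\lambda\longrightarrow V(C_0).
\end{equation}
This map is injective: the fibers of $\cM_{C_0}\to\cM_Y$ are copies of $SL_n$, on which the matrix coefficients of distinct irreducible representations are linearly independent. Since $(\zeta\phi)^\lambda=\zeta^{|\lambda|}\phi^\lambda$, the operator $T$ acts on $V_\lambda$ by $\zeta^{|\lambda|}$.

\subsubsection{The weighted dimension count}
It remains to add up these eigenvalues.

\begin{lemma}\label{count}
For every common divisor $d$ of $n$ and $\ell$, and every primitive $d$-th root of unity $\zeta$, we have
\begin{equation}\label{fixed}
\sum_{\lambda\in P}\zeta^{|\lambda|}\dim V_\lambda=\sum_{\substack{Z\in\Sigma\\ \zeta Z=Z}}c(Z)^{g-1}=\mathsf t_d.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ range over the $n$-element subsets of the group $\bmu_N$ of $N$-th roots of unity. Consider the triples $(Z,S,u)$ with $Z\in\Sigma$, $|u|=1$ and $S=uZ$. Each $Z$ occurs in $N$ triples, and each $S$ occurs in $n$ triples. Hence, for any rotation invariant function $f$ of $n$-element sets,
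\begin{equation}\label{rotate}
\sum_{Z\in\Sigma}f(Z)=\frac nN\sum_Sf(S).
\end{equation}
In particular, $|\Sigma|=\binom{N-1}{n-1}=|P|$.

By the genus $0$ case of (iii), the square matrix $\left(c(Z)^{-1/2}\chi_\lambda(Z)\right)_{\lambda,Z}$ has orthonormal rows. Its columns are then orthonormal as well. Note that $\zeta Z\in\Sigma$ for $Z\in\Sigma$, since $\zeta^n=1$. Therefore
$$\sum_{\lambda\in P}\zeta^{|\lambda|}\,|\chi_\lambda(Z)|^2=\sum_{\lambda\in P}\chi_\lambda(\zeta Z)\overline{\chi_\lambda(Z)}=\begin{cases}c(Z)&\text{if }\zeta Z=Z,\\0&\text{otherwise.}\end{cases}$$
By (iii), $\dim V_\lambda=\sum_Zc(Z)^{g-2}|\chi_\lambda(Z)|^2$. The first equality in \eqref{fixed} follows.

For the second equality, put
$$\Pi_N(S)=\prod_{s\in S,\ w\in\bmu_N\setminus S}|s-w|=\frac{N^n}{\Delta(S)},$$
where we used that $\prod_{w\neq s}|s-w|=N$ for each $s\in\bmu_N$. In this notation, the definition of the Verlinde numbers reads $\bfv_g(n,\ell)=\sum_S\Pi_N(S)^{g-1}$. By \eqref{rotate},
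$$\sum_{\zeta Z=Z}c(Z)^{g-1}=\frac{n^g}{N^g}\sum_{\zeta S=S}\Pi_N(S)^{g-1}.$$
The sets with $\zeta S=S$ are the preimages under $s\mapsto s^d$ of the subsets $\overline S\subset\bmu_{N/d}$ with $n/d$ elements. The identity $\prod_{j=1}^{d}|s-\zeta^jw|=|s^d-w^d|$ shows that $\Pi_N(S)=\Pi_{N/d}(\overline S)^d$. The last sum is thus $\bfv_{d(g-1)+1}(n/d,\ell/d)$, as required.
\end{proof}

\subsubsection{Conclusion}
By \eqref{dim} and the case $d=1$ of Lemma \ref{count}, the two sides of \eqref{factor} have the same dimension. So \eqref{factor} is an isomorphism, and Lemma \ref{count} gives $\Tr T=\mathsf t_d$ on $V(C_0)$. Together with \eqref{deform}, this proves \eqref{goal}, and hence Theorem \ref{trace}.\qed

\end{document}
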